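\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cox}{\mathrm{cox}}
\newcommand{\jet}{\mathrm{jet}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\begin{document}

\title[Gordian Adjacency of Torus Knots]{Gordian Adjacency of Torus Knots and a Converse to Semigroup Semicontinuity}
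\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the torus knot $T(p,q)$ occurs in a minimal unknotting sequence of the torus knot $T(r,s)$, for all pairs with $p+q\le r+s$. It occurs exactly when the semigroups $\langle p,q\rangle$ and $\langle r,s\rangle$ satisfy the semicontinuity inequalities, and we reduce these inequalities to a closed formula. This produces a set of Gordian adjacencies of positive density beyond those found by Feller, and leaves adjacency undecided for at most $1/24$ of all pairs of torus knots. Finally, we show that in the same range Gordian adjacency is equivalent to adjacency, and to $\delta$-constant adjacency, of the corresponding plane cusps. In particular, Feller's conjecture that Gordian adjacency implies algebraic adjacency holds for these pairs, together with its converse.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
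\tableofcontents

\section{Introduction}\label{s:intro}

The Gordian distance $d_G(K,K')$ is the least number of crossing changes which turn the knot $K$ into the knot $K'$. The distance to the unknot is the unknotting number $u(K)$, and for torus knots Kronheimer and Mrowka \cite{KM} proved that $u(T(p,q))=(p-1)(q-1)/2$. Much less is known about the distance between two torus knots. The first question is whether one of them can be unknotted by way of the other, without wasting any crossing changes. This is the topological counterpart of the adjacency problem for plane curve singularities (see \S\ref{ss:intro cusps}).

Baader \cite{Baader} characterized the quasipositive knots which occur in a minimal unknotting sequence of some torus knot. In \cite{Fe14}, Feller raised the problem of deciding, in terms of $p,q,r,s$, when $T(p,q)$ occurs in a minimal unknotting sequence of $T(r,s)$. He proved that it does when $p\le r$ and $q\le s$, and he solved the problem for $(p,r)=(2,3)$. Bell--Luo--Seaton--Serra \cite{BLSS} found further families, chiefly with $r=p+1$, and explicit unknotting sequences were given in \cite{SP}. In the other direction, Borodzik and Livingston \cite{BL} used Heegaard Floer homology to show that the semigroups of the two knots must satisfy a system of inequalities; see also \cite{BCG,AE}.

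In this paper we prove that the obstruction of Borodzik and Livingston is the only one whenever $p+q\le r+s$. This solves Feller's problem in that range, for all braid indices at once. We do not solve the problem for $p+q>r+s$, where the same statement is false (see \S\ref{ss:further}).

\subsection{Gordian Adjacency and Semigroups}\label{ss:intro main}

Following \cite{Fe14}, we say that $K$ is \newword{Gordian adjacent} to $K'$, and write $K\le_G K'$, if
\[
d_G(K,K')=u(K')-u(K).
\]
Throughout, $(p,q)$ and $(r,s)$ are pairs of coprime integers with $2\le p<q$ and $2\le r<s$. We list the elements of the semigroup $\langle p,q\rangle\subset\Z_{\ge0}$ in increasing order as
\[
0=\Gamma_{p,q}(0)<\Gamma_{p,q}(1)<\Gamma_{p,q}(2)<\cdots.
\]

\begin{introthm}\label{thm:main}
Suppose that $p+q\le r+s$, and let $j=\lfloor s/p\rfloor$. The following are equivalent:
\begin{enumerate}
\item $T(p,q)\le_G T(r,s)$.
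\item $\Gamma_{p,q}(k)\le\Gamma_{r,s}(k)$ for all $k\ge0$.
\item $p\le r$, and either $q\le s$ or $\min\{q,(j+1)p\}\le jr$.
\end{enumerate}
\end{introthm}

The theorem is proven in \S\ref{s:main}. Condition (3) holds automatically once $r\ge 2p$, which gives the following.

\begin{corollary}\label{cor:twice}
If $r\ge2p$ and $p+q\le r+s$, then
\[
d_G\big(T(p,q),T(r,s)\big)=\frac{(r-1)(s-1)-(p-1)(q-1)}{2}.
\]
\end{corollary}

The new content of Theorem \ref{thm:main} lies in the case $p<r<s<q$. Here are three instances.
\begin{itemize}
\item[(1)] We have $T(3,8)\le_G T(5,6)$ and $T(4,11)\le_G T(7,8)$. More generally, $T(p,3p-1)$ is Gordian adjacent to $T(2p-1,2p)$ for all $p\ge2$.
\item[(2)] For $p\ge2$ and $r\ge 2p$, every torus knot $T(p,q)$ with $q\le 2r+1-p$ is Gordian adjacent to $T(r,r+1)$. Feller's theorem covers $q\le r+1$.
\item[(3)] The knot $T(4,9)$ is not Gordian adjacent to $T(6,7)$, since $j=1$ and $\min\{9,8\}>6$. This pair was studied in \cite{BL,BCG}.
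\end{itemize}

Among all ordered pairs of torus knots, those with $p\le r$ and $q\le s$ have density $1/3$. Theorem \ref{thm:main} raises the density of pairs known to be adjacent to at least $7/18$. After it, the pairs for which adjacency is undecided have upper density at most $1/24$ (see Proposition \ref{prop:density}).

\subsection{Coxeter Knots and Tilted Triangles}\label{ss:intro tilt}

Every partition $\lambda$ determines a \newword{Coxeter knot} $K_\lambda$, the closure of a product of Jucys--Murphy braids and a Coxeter braid \cite{GL,CGHM}. For positive integers $a,b$, let $\tau_{a,b}$ be the partition with parts
\[
\left\lfloor\frac{(a-h)b}{a}\right\rfloor,\qquad h=1,\dots,a-1.
\]
Its diagram consists of the boxes inside a right triangle with legs $a$ and $b$, so it is a \newword{triangular partition} in the sense of \cite{BM}. If $a$ and $b$ are coprime, then $K_{\tau_{a,b}}=T(a,b)$.

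Adding a box to $\lambda$ changes $K_\lambda$ by one crossing change. Thus inclusions of diagrams give adjacencies, and these include the ones found by Feller (see Remark \ref{rem:Feller}). In general, however, neither $\tau_{p,q}$ nor its transpose is contained in $\tau_{r,s}$. We show that the hypotenuse can be tilted at no extra cost, provided that it passes through an integer slope and the sum of the legs is preserved.

\begin{definition}\label{def:tilt}
Let $a,b,c,d$ be positive integers, not necessarily coprime. We call $(c,d)$ an \newword{enlargement} of $(a,b)$ if $a\le c$ and $b\le d$. We call $(c,d)$ a \newword{tilt} of $(a,b)$ if there is an integer $j\ge1$ with
\[
a<c,\qquad a+b=c+d,\qquad ja\le d,\qquad b\le jc.
\]
\end{definition}

\begin{introthm}\label{thm:tilt intro}
If $(c,d)$ is a tilt of $(a,b)$, then
\[
d_G(K_{\tau_{a,b}},K_{\tau_{c,d}})\le|\tau_{c,d}|-|\tau_{a,b}|.
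\]
\end{introthm}

This result is proven in \S\ref{s:tilt} as Theorem \ref{thm:tilt}. We add the $c-a$ new strands one at a time, by Markov stabilizations performed in the middle of the braid. Each new strand exchanges positive Jucys--Murphy factors on its left for negative ones on its right, and the cycle lemma tells us where the strands should be placed.

\subsection{Deformations of Cusps}\label{ss:intro cusps}

The knot $T(r,s)$ is the link of the plane cusp $Y^r=X^s$. We say that $T(p,q)$ is \newword{algebraically adjacent} to $T(r,s)$ if some singularity with link $T(r,s)$ has a deformation whose nearby fibers have a singular point with link $T(p,q)$. The deformation is \newword{$\delta$-constant} if its fibers have geometric genus zero inside the Milnor ball. The inequalities in Theorem \ref{thm:main}(2) were first obtained for deformations, by Gorsky and N\'emethi \cite{GN}.

Feller \cite{Fe14} showed that algebraic adjacency of torus knots does not imply Gordian adjacency, and conjectured that Gordian adjacency implies algebraic adjacency. He also suggested a close relation between Gordian adjacency and $\delta$-constant deformations. In our range the three notions coincide.

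\begin{introthm}\label{thm:cusps}
Suppose that $p+q\le r+s$. Then conditions (1)--(3) of Theorem \ref{thm:main} are equivalent to each of the following:
\begin{enumerate}
\item[(4)] The cusp $Y^r=X^s$ has a $\delta$-constant deformation whose nearby fibers have a singular point with link $T(p,q)$.
\item[(5)] $T(p,q)$ is algebraically adjacent to $T(r,s)$.
\end{enumerate}
\end{introthm}

The proof, given in \S\ref{s:cusps}, realizes each tilt by a rational function with at most three critical values.

\subsection{Further Directions}\label{ss:further}

Some hypothesis is needed in Theorem \ref{thm:main}. The semigroups $\langle2,7\rangle=\{0,2,4,6,7,\dots\}$ and $\langle3,4\rangle=\{0,3,4,6,7,\dots\}$ satisfy condition (2), but $T(2,7)$ and $T(3,4)$ are distinct knots with the same unknotting number. Theorem \ref{thm:cusps} also fails in general, by Feller's examples. For $p+q>r+s$, therefore, any answer must involve further obstructions, such as the signatures used in \cite{Fe14}. We do not know what that answer is.

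It is also natural to ask for which partitions $\lambda,\mu$ one has $K_\lambda\le_G K_\mu$. Proposition \ref{prop:insertions} is not restricted to triangular partitions, and may be of use here.

\subsection{Structure of the paper:}
In \S\ref{s:background} we recall the semigroup obstruction and the facts about braids and Coxeter knots that we need. The insertion of strands is carried out in \S\ref{s:insertion}, and is used in \S\ref{s:tilt} to prove Theorem \ref{thm:tilt intro}. In \S\ref{s:main} we show that the semigroup inequalities yield a sequence of enlargements and tilts, prove Theorem \ref{thm:main}, and compute the densities quoted above. Lastly, \S\ref{s:cusps} contains the proof of Theorem \ref{thm:cusps}.

\section{Gordian Distance and Coxeter Knots}\label{s:background}

All knots are smooth and unoriented, and lie in the oriented sphere $S^3$. We write $g(K)$ for the genus of $K$.

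\subsection{The Semigroup Obstruction}

We use two known results.

\begin{theorem}[\cite{KM}]\label{thm:KM}
We have $u(T(p,q))=g(T(p,q))=(p-1)(q-1)/2$.
\end{theorem}

\begin{theorem}[\cite{BCG}]\label{thm:BCG}
If there is a smooth oriented cobordism of genus $g(T(r,s))-g(T(p,q))$ between $T(p,q)$ and $T(r,s)$ in $S^3\times[0,1]$, then $\Gamma_{p,q}(k)\le\Gamma_{r,s}(k)$ for all $k\ge 0$.
\end{theorem}

Indeed, \cite[Theorem 1.1]{BCG} shows that the invariant $\nu^+$ of $T(r,s)\#\overline{T(p,q)}$ is at least
\[
g(T(r,s))-g(T(p,q))+\max_{k\ge0}\big(\Gamma_{p,q}(k)-\Gamma_{r,s}(k)\big),
\]
and $\nu^+$ is a lower bound for the slice genus \cite{HW}. A crossing change gives a cobordism of genus one, so Theorem \ref{thm:BCG} applies whenever $T(p,q)\le_G T(r,s)$. In that case the result is due to Borodzik and Livingston \cite{BL}.

\subsection{Jucys--Murphy Braids}

Let $\Br_N$ be the braid group with Artin generators $\sigma_1,\dots,\sigma_{N-1}$, regarded as a subgroup of $\Br_{N+1}$ in the usual way. For $1\le h\le k\le N$, let $\Br_{[h,k]}$ be the subgroup generated by $\sigma_h,\dots,\sigma_{k-1}$. Its \newword{full twist} $F_{[h,k]}$ is central in $\Br_{[h,k]}$, and we abbreviate $F_N=F_{[1,N]}$. The \newword{Coxeter braid} is $\cox_N=\sigma_1\sigma_2\cdots\sigma_{N-1}$. For $0\le h\le N-1$, the left and right \newword{Jucys--Murphy braids} of \newword{height} $h$ are
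\[
L_h=(\sigma_h\cdots\sigma_1)(\sigma_1\cdots\sigma_h),\qquad
R_{N,h}=(\sigma_{N-h}\cdots\sigma_{N-1})(\sigma_{N-1}\cdots\sigma_{N-h}),
\]
with $L_0=R_{N,0}=1$.

We recall some standard identities. The $L_h$ commute with one another, as do the $R_{N,h}$, and
\begin{equation}\label{eq:twist}
F_N=L_1\cdots L_{N-1}=R_{N,1}\cdots R_{N,N-1}=F_{N-1}L_{N-1}=F_{[2,N]}R_{N,N-1}.
\end{equation}
Conjugation by $\cox_N$ sends $\sigma_h$ to $\sigma_{h+1}$ for $h\le N-2$. Hence
\begin{equation}\label{eq:shift}
\cox_N\,L_h=L'_h\,\cox_N\quad(0\le h\le N-2),\qquad\text{where } L'_h:=(\sigma_{h+1}\cdots\sigma_2)(\sigma_2\cdots\sigma_{h+1}),
\end{equation}
and $L'_0=1$. The same conjugation sends $F_{N-1}$ to $F_{[2,N]}$ and fixes $F_N$, so by \eqref{eq:twist}
\begin{equation}\label{eq:wrap}
\cox_N\,L_{N-1}=R_{N,N-1}\,\cox_N.
\end{equation}

\subsection{Counting Crossing Changes}

For $\alpha,\beta\in\Br_N$, write $\alpha\le\beta$ if $\alpha^{-1}\beta$ is a product of conjugates of the $\sigma_h^2$. This relation is transitive, and is preserved by multiplication on either side. For instance,
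\begin{equation}\label{eq:basic ineq}
1\le L'_h\le L_{h+1}\qquad\text{and}\qquad 1\le R_{N,h}.
\end{equation}

\begin{definition}
The \newword{weight} of $\beta\in\Br_N$ is $w(\beta)=\frac12(e(\beta)-N+1)$, where $e(\beta)$ is the exponent sum. Let $\alpha,\beta$ be braids, possibly on different numbers of strands, whose closures $\hat\alpha,\hat\beta$ are knots. We write
\[
\alpha\preceq\beta\qquad\text{if}\qquad d_G(\hat\alpha,\hat\beta)\le w(\beta)-w(\alpha),
\]
and we write $\alpha\approx\beta$ if $\hat\alpha=\hat\beta$ and $w(\alpha)=w(\beta)$.
\end{definition}

The relation $\preceq$ is transitive, and it is implied by $\approx$. It is also implied by $\le$, because inserting $\sigma_h^2$ into a braid word is a crossing change which raises the weight by one. Conjugation and positive stabilization $\beta\mapsto\beta\sigma_N$ preserve both the closure and the weight.

\begin{lemma}\label{lem:flip}
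For any integers $e_1,\dots,e_{N-1}$ we have $\big(\prod_hL_h^{e_h}\big)\cox_N\approx\big(\prod_hR_{N,h}^{e_h}\big)\cox_N$.
\end{lemma}

\begin{proof}
Rotating a braid diagram through the angle $\pi$ in its plane reverses the word and replaces $\sigma_h$ by $\sigma_{N-h}$. This preserves the closure and the weight, fixes $\cox_N$, and sends $L_h$ to $R_{N,h}$. A conjugation then returns $\cox_N$ to the right end of the word.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $0\le h\le h'\le N-1$.
\begin{enumerate}
\item If $W$ lies in the group generated by $L_1,\dots,L_{N-1}$, then $WL_h\,\cox_N\preceq WL_{h'}\,\cox_N$.
\item If $W$ lies in the group generated by $R_{N,1},\dots,R_{N,N-1}$, then $WR_{N,h'}^{-1}\,\cox_N\preceq WR_{N,h}^{-1}\,\cox_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $h'=h+1$. By \eqref{eq:shift} and \eqref{eq:basic ineq},
\[
WL_h\,\cox_N=L_hW\cox_N\approx W\cox_N\,L_h=WL'_h\,\cox_N\le WL_{h+1}\,\cox_N.
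\]
By Lemma \ref{lem:flip}, statement (1) also holds with $R$ in place of $L$. Applying this to $WR_{N,h}^{-1}R_{N,h'}^{-1}$ gives (2).
\end{proof}

\subsection{The Coxeter Knot of a Partition}

\begin{definition}
Let $\lambda$ be a partition with at most $N-1$ nonzero parts. Set
\[
\beta^L_N(\lambda)=\Big(\prod_{h=1}^{N-1}L_h^{\lambda_h-\lambda_{h+1}}\Big)\cox_N,\qquad
\beta^R_N(\lambda)=\Big(\prod_{h=1}^{N-1}R_{N,h}^{\lambda_h-\lambda_{h+1}}\Big)\cox_N.
\]
The closure of either braid is the \newword{Coxeter knot} $K_\lambda$.
\end{definition}

Both braids have weight $|\lambda|$, and their closures agree by Lemma \ref{lem:flip}. The knot does not depend on $N$, since $\beta^L_{N+1}(\lambda)=\beta^L_N(\lambda)\sigma_N$. We write $\beta(\lambda)$ for any of these braids. The braid $\beta_N^R(\lambda)$ is the one that \cite[\S5.1]{CGHM} attaches to the transpose of $\lambda$.

\begin{proposition}[{\cite[Prop.~7.5]{GL}, \cite[\S5.2]{CGHM}}]\label{prop:torus}
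If $a$ and $b$ are coprime, then $K_{\tau_{a,b}}=T(a,b)$ and $|\tau_{a,b}|=(a-1)(b-1)/2$.
\end{proposition}

The next lemma is implicit in \cite{GL}, where it corresponds to moving a curve across a lattice point.

\begin{lemma}\label{lem:inclusion}
If $\lambda\subset\mu$, then $\beta(\lambda)\preceq\beta(\mu)$. In particular, $\beta(\tau_{a,b})\preceq\beta(\tau_{c,d})$ whenever $(c,d)$ is an enlargement of $(a,b)$.
\end{lemma}

\begin{proof}
Take $N$ large. Adding a box in row $h+1$ replaces one factor $L_h$ of $\beta^L_N(\lambda)$ by $L_{h+1}$, so Lemma \ref{lem:slide}(1) applies. For an enlargement we have $(1-h/a)b\le(1-h/c)d$ for $1\le h<a$, hence $\tau_{a,b}\subset\tau_{c,d}$.
\end{proof}

\begin{remark}\label{rem:Feller}
By Theorem \ref{thm:KM} and Proposition \ref{prop:torus}, the relation $\beta(\tau_{p,q})\preceq\beta(\tau_{r,s})$ says exactly that $T(p,q)\le_GT(r,s)$. Thus Lemma \ref{lem:inclusion} recovers Feller's adjacencies for $p\le r$ and $q\le s$. It also recovers his adjacencies $T(2,q)\le_GT(3,s)$ for $3q\le4s+1$, since this inequality is equivalent to $\tau_{2,q}\subset\tau_{3,s}$.
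\end{remark}

\section{Inserting Strands}\label{s:insertion}

Throughout this section we fix integers $j\ge1$ and $0\le m\le j$. For $N\ge2$ we set
\begin{equation}\label{eq:Theta}
\Theta_N:=F_N^{\,j-m}F_{[2,N]}^{\,m}=F_N^{\,j}R_{N,N-1}^{-m}.
\end{equation}
For $Y\in\Br_N$, let $Y^+\in\Br_{N+1}$ be obtained from $Y$ by replacing each $\sigma_h$ with $\sigma_{h+1}$. Note that $R_{N,h}^+=R_{N+1,h}$.

\subsection{Inserting One Strand}

The following lemma is the main construction of the paper.

\begin{lemma}\label{lem:insertion}
Let $1\le x\le N-1$, let $X\in\Br_{[1,x]}$ and $Y\in\Br_{[x+1,N]}$, and let $i,k\ge1$ be integers with $i+k=j+1$. Then
\[
L_{x-1}^{\,i}\,X\,Y\,\Theta_N\,\cox_N\ \preceq\ X\,Y^+R_{N+1,N-x}^{-k}\,\Theta_{N+1}\,\cox_{N+1}.
\]
\end{lemma}

\begin{proof}
Let $\omega=\sigma_{x+1}^{-1}\sigma_{x+2}^{-1}\cdots\sigma_N^{-1}$, and define $\iota\colon\Br_N\to\Br_{N+1}$ by $\iota(\beta)=\omega\beta\omega^{-1}$. This homomorphism adds an unlinked strand in position $x+1$. The braid relations give
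\[
\iota(\sigma_h)=\sigma_h\ \ (h<x),\qquad
\iota(\sigma_x)=\sigma_x\sigma_{x+1}\sigma_x^{-1},\qquad
\iota(\sigma_h)=\sigma_{h+1}\ \ (h>x).
\]
In particular $\iota$ fixes $L_{x-1}$ and $X$, while $\iota(Y)=Y^+$ and $\iota(\cox_N)\sigma_x=\cox_{N+1}$.

We first stabilize. With $\upsilon=\sigma_{N-1}\cdots\sigma_x\in\Br_N$, we have $\omega^{-1}\sigma_x\omega=\upsilon^{-1}\sigma_N\upsilon$. Hence for any $\beta\in\Br_N$ the braid $\iota(\beta)\sigma_x$ is conjugate to $(\upsilon\beta\upsilon^{-1})\sigma_N$, a positive stabilization of a conjugate of $\beta$. Put
\[
A:=L'_{x-1}=(\sigma_x\cdots\sigma_2)(\sigma_2\cdots\sigma_x),\qquad
C:=R_{N+1,N-x}=(\sigma_{x+1}\cdots\sigma_N)(\sigma_N\cdots\sigma_{x+1}).
\]
Stabilizing, conjugating $L_{x-1}^i$ to the right end, and applying \eqref{eq:shift}, we obtain
\begin{equation}\label{eq:stabilized}
L_{x-1}^{\,i}XY\Theta_N\,\cox_N\approx L_{x-1}^{\,i}XY^+\iota(\Theta_N)\,\cox_{N+1}\approx XY^+\iota(\Theta_N)A^i\,\cox_{N+1}.
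\end{equation}

Next we compare $\iota(\Theta_N)$ with $\Theta_{N+1}$. By \eqref{eq:twist},
\[
F_{N+1}=F_NL_N\qquad\text{and}\qquad F_{[2,N+1]}=F_{[2,N]}L'_{N-1},
\]
and in each product the two factors commute. Since $\omega\in\Br_{[2,N+1]}$, conjugation by $\omega$ fixes the left-hand sides. Cancelling letters shows that $\omega L_N\omega^{-1}=L_xC$ and $\omega L'_{N-1}\omega^{-1}=AC$. Therefore
\[
F_{N+1}^{\,j-m}=\iota(F_N)^{j-m}(L_xC)^{j-m}\qquad\text{and}\qquad F_{[2,N+1]}^{\,m}=\iota(F_{[2,N]})^m(AC)^m.
\]
As $F_{N+1}$ is central and $A\le L_x$, it follows that
\[
\Theta_{N+1}=\iota(F_{[2,N]})^m\,F_{N+1}^{\,j-m}\,(AC)^m=\iota(\Theta_N)(L_xC)^{j-m}(AC)^m\ \ge\ \iota(\Theta_N)(AC)^j.
\]

The word $(AC)^j$ consists of $(i-1)+1+(k-1)$ copies of $AC$. Delete $C$ from the first $i-1$ copies, and delete $A$ from the last $k-1$. Since $A\ge1$ and $C\ge1$, this shows that $(AC)^j\ge A^iC^k$. Finally, $C$ lies in $\Br_{[2,N+1]}$ and so commutes with $\Theta_{N+1}$. We conclude that
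\[
\iota(\Theta_N)A^i\le C^{-k}\Theta_{N+1}.
\]
Substituting this into \eqref{eq:stabilized} proves the lemma.
\end{proof}

\subsection{Inserting Several Strands}

We now iterate Lemma \ref{lem:insertion}, working from right to left.

\begin{proposition}\label{prop:insertions}
Let $a,n\ge1$ and $c=a+n$. For $1\le\nu\le n-1$, let $z_\nu,i_\nu,k_\nu$ be integers with
\[
0\le z_1\le\cdots\le z_{n-1}\le a-1,\qquad i_\nu,k_\nu\ge1,\qquad i_\nu+k_\nu=j+1,
\]
and set $y_\nu=c-1-\nu-z_\nu$. Then
\[
\Big(\prod_{\nu=1}^{n-1}L_{z_\nu}^{\,i_\nu}\Big)\Theta_{a+1}\,\cox_{a+1}\ \preceq\ \Big(\prod_{\nu=1}^{n-1}R_{c,y_\nu}^{-k_\nu}\Big)\Theta_c\,\cox_c.
\]
\end{proposition}

\begin{proof}
For $0\le\kappa\le n-1$, consider the braid
\[
\beta_\kappa=\Big(\prod_{\nu\le\kappa}L_{z_\nu}^{\,i_\nu}\Big)\Big(\prod_{\nu>\kappa}R_{c-\kappa,y_\nu}^{-k_\nu}\Big)\Theta_{c-\kappa}\,\cox_{c-\kappa}\in\Br_{c-\kappa}.
\]
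The two sides of the claim are $\beta_{n-1}$ and $\beta_0$, so it suffices to prove $\beta_\kappa\preceq\beta_{\kappa-1}$ for $\kappa\ge1$.

Let $N=c-\kappa$ and $x=z_\kappa+1$. Then $1\le x\le a\le N-1$ and $N-x=y_\kappa$. For $\nu<\kappa$ we have $z_\nu\le x-1$, so $L_{z_\nu}\in\Br_{[1,x]}$. For $\nu>\kappa$ we have $1\le y_\nu\le N-x-1$, so $R_{N,y_\nu}\in\Br_{[x+1,N]}$. Hence Lemma \ref{lem:insertion} applies with $(i,k)=(i_\kappa,k_\kappa)$, and it gives $\beta_\kappa\preceq\beta_{\kappa-1}$.
\end{proof}

\section{Tilting a Triangular Partition}\label{s:tilt}

In this section $(c,d)$ is a tilt of $(a,b)$, and $j$ is as in Definition \ref{def:tilt}. We set
\begin{equation}\label{eq:nBB}
n:=c-a=b-d,\qquad B:=b-ja,\qquad B':=jc-d.
\end{equation}
Then $B=n+(d-ja)$ and $B'=n+(jc-b)$ are both at least $n$, and $B+B'=(j+1)n$. In particular,
\begin{equation}\label{eq:B range}
n\le B\le jn.
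\end{equation}

\subsection{Separating the Full Twists}

The first braid consists of $j$ full twists and some positive factors on the left. The second consists of $j$ full twists and some negative factors on the right.

\begin{lemma}\label{lem:shapes}
We have
\[
\beta^L_a(\tau_{a,b})=F_a^{\,j}\Big(\prod_{\ell=1}^{B-1}L_{\lfloor\ell a/B\rfloor}\Big)\cox_a,\qquad
\beta^R_c(\tau_{c,d})=F_c^{\,j}\Big(\prod_{\ell=0}^{B'-1}R_{c,\;c-1-\lfloor\ell c/B'\rfloor}^{-1}\Big)\cox_c.
\]
\end{lemma}

\begin{proof}
Expand the full twists using \eqref{eq:twist}. It suffices to check, for each $h\ge1$, that the total exponent of the factors of height at least $h$ equals the $h$-th part of the partition.

In the first product, with $h\le a-1$, the factor indexed by $\ell$ has height at least $h$ exactly when $\ell\ge hB/a$. The total exponent is
\[
j(a-h)+B-\lceil hB/a\rceil=\lfloor(a-h)b/a\rfloor.
\]
In the second product, with $h\le c-1$, the factor indexed by $\ell$ has height at least $h$ exactly when $\ell<(c-h)B'/c$. The total exponent is
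\[
j(c-h)-\lceil(c-h)B'/c\rceil=\lfloor(c-h)d/c\rfloor.\qedhere
\]
\end{proof}

\subsection{Placing the New Strands}

The new strand with index $\nu$ will absorb $i_\nu$ of the left factors in Lemma \ref{lem:shapes}, and will create $k_\nu$ of the right factors. To apply Lemma \ref{lem:slide}, we need it to lie to the right of the former and to the left of the latter. This can be arranged by the cycle lemma of Dvoretzky and Motzkin \cite{DM}.

\begin{lemma}\label{lem:cycle}
There are positive integers $i_\nu,k_\nu$, indexed by $\nu\in\Z/n$, with
\[
i_\nu+k_\nu=j+1,\qquad\sum_\nu i_\nu=B,\qquad\sum_\nu k_\nu=B',
\]
such that the partial sums $I_\nu=i_1+\dots+i_\nu$ and $G_\nu=k_0+\dots+k_{\nu-1}$ satisfy
\begin{equation}\label{eq:cycle}
I_\nu\,\frac aB+\nu\ \le\ G_\nu\,\frac c{B'}\qquad\text{for }0\le\nu\le n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:B range} we can choose integers $1\le i_\nu\le j$ with sum $B$. The integers $k_\nu=j+1-i_\nu$ are then positive, with sum $B'$. The $n$ real numbers
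\[
\theta_\nu=k_{\nu-1}\frac c{B'}-i_\nu\frac aB-1\qquad(\nu\in\Z/n)
\]
have sum $c-a-n=0$. Choose $\nu_0\in\{0,\dots,n-1\}$ minimizing $\theta_1+\dots+\theta_{\nu_0}$, and shift all indices by $\nu_0$. After this shift every partial sum $\theta_1+\dots+\theta_\nu$ is nonnegative, which is \eqref{eq:cycle}.
\end{proof}

\subsection{The Tilting Theorem}

We can now prove Theorem \ref{thm:tilt intro}, in the following form.

\begin{theorem}\label{thm:tilt}
If $(c,d)$ is a tilt of $(a,b)$, then $\beta(\tau_{a,b})\preceq\beta(\tau_{c,d})$.
\end{theorem}

\begin{proof}
Take $i_\nu,k_\nu$ as in Lemma \ref{lem:cycle}, and define $\Theta_N$ by \eqref{eq:Theta} with $m=k_0$. For $0\le\nu\le n-1$, set
\[
z_\nu=\lfloor I_\nu a/B\rfloor,\qquad y_\nu=c-1-\nu-z_\nu.
\]
Since $I_{n-1}=B-i_0<B$, we have $0=z_0\le z_1\le\dots\le z_{n-1}\le a-1$. The proof has three steps.

First we raise the left factors. By Lemma \ref{lem:shapes},
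\[
\beta^L_{a+1}(\tau_{a,b})=F_a^{\,j}\Big(\prod_{\ell=1}^{B-1}L_{\lfloor\ell a/B\rfloor}\Big)\cox_{a+1}.
\]
If $I_{\nu-1}<\ell\le I_\nu$ with $1\le\nu\le n-1$, then the factor indexed by $\ell$ has height at most $z_\nu$, and we raise its height to $z_\nu$. There remain $B-1-I_{n-1}=i_0-1=j-m$ factors, and we raise their heights to $a$. By \eqref{eq:twist} we have $F_a^{\,j}L_a^{j-m}=F_{a+1}^{\,j}L_a^{-m}$. So Lemma \ref{lem:slide}(1), followed by a conjugation and \eqref{eq:wrap}, gives
\[
\beta(\tau_{a,b})\ \preceq\ L_a^{-m}\Big(\prod_{\nu=1}^{n-1}L_{z_\nu}^{\,i_\nu}\Big)F_{a+1}^{\,j}\,\cox_{a+1}\ \approx\ \Big(\prod_{\nu=1}^{n-1}L_{z_\nu}^{\,i_\nu}\Big)\Theta_{a+1}\,\cox_{a+1}.
\]

Second, we insert the other $n-1$ strands. Since $y_0=c-1$, we have $\Theta_c=F_c^{\,j}R_{c,y_0}^{-k_0}$. Thus Proposition \ref{prop:insertions} gives
\begin{equation}\label{eq:middle}
\beta(\tau_{a,b})\ \preceq\ F_c^{\,j}\Big(\prod_{\nu=0}^{n-1}R_{c,y_\nu}^{-k_\nu}\Big)\cox_c.
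\end{equation}

Third, we lower the right factors. The integers $0\le\ell<B'$ are divided into the intervals $G_\nu\le\ell<G_{\nu+1}$, of lengths $k_\nu$, for $0\le\nu\le n-1$. For $\ell$ in such an interval, \eqref{eq:cycle} gives
\[
z_\nu+\nu=\lfloor I_\nu a/B+\nu\rfloor\le\lfloor G_\nu c/B'\rfloor\le\lfloor\ell c/B'\rfloor,
\]
that is, $y_\nu\ge c-1-\lfloor\ell c/B'\rfloor$. By Lemma \ref{lem:slide}(2) and Lemma \ref{lem:shapes}, the right-hand side of \eqref{eq:middle} is therefore $\preceq\beta^R_c(\tau_{c,d})$.
\end{proof}

\begin{example}
The pair $(5,6)$ is a tilt of $(3,8)$, with $j=2$. Neither $\tau_{3,8}=(5,2)$ nor its transpose is contained in $\tau_{5,6}=(4,3,2,1)$. Here $n=2$, $B=2$ and $B'=4$, so $i_\nu=1$ and $k_\nu=2$ for both values of $\nu$. We get $m=2$, $z_1=1$ and $y_1=2$, and the proof reads
\[
\beta(\tau_{3,8})\ \approx\ L_1F_{[2,4]}^2\,\cox_4\ \preceq\ R_{5,2}^{-2}F_{[2,5]}^2\,\cox_5=R_{5,1}^2R_{5,3}^2\,\cox_5\ \preceq\ \beta(\tau_{5,6}).
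\]
The intermediate braid is $\beta^R_5((4,2,2))$, and the weights are $7$, $8$ and $10$. Thus one crossing change leads from $T(3,8)$ to $K_{(4,2,2)}$, and two more lead to $T(5,6)$.
\end{example}

\section{The Characterization of Gordian Adjacency}\label{s:main}

We write $(a,b)\rightsquigarrow(c,d)$ if $(c,d)$ is obtained from $(a,b)$ by a finite sequence of enlargements and tilts. The intermediate pairs need not be coprime.

\subsection{Sequences of Enlargements and Tilts}

\begin{lemma}\label{lem:one slope}
Let $a,b,c,d,j$ be positive integers with $a\le c$, $a+b\le c+d$, $ja\le d$ and $b\le jc$. Then $(a,b)\rightsquigarrow(c,d)$.
\end{lemma}

\begin{proof}
If $a=c$, then $(c,d)$ is an enlargement of $(a,b)$. Suppose $a<c$. Starting from $(\tilde b,\tilde d)=(b,d)$, increase $\tilde b$ to $jc$ and decrease $\tilde d$ to $ja$, one unit at a time. The integer $c+\tilde d-a-\tilde b$ is nonnegative at the start, and equals $-(j-1)(c-a)\le0$ at the end. So it vanishes at some stage. At that stage $(a,b),(a,\tilde b),(c,\tilde d),(c,d)$ is an enlargement, followed by a tilt, followed by an enlargement.
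\end{proof}

\begin{proposition}\label{prop:chain}
Suppose that $p+q\le r+s$ and that condition (3) of Theorem \ref{thm:main} holds. Then $(p,q)\rightsquigarrow(r,s)$.
\end{proposition}

\begin{proof}
Since $p\le r<s$, we have $j=\lfloor s/p\rfloor\ge1$. If $q\le s$, then $(r,s)$ is an enlargement of $(p,q)$. If $q\le jr$, then Lemma \ref{lem:one slope} applies. In the remaining case,
\begin{equation}\label{eq:remaining}
jp\le s<(j+1)p\le jr<q.
\end{equation}
Here $j\ge2$, because $r<s<jr$. We pass through the pair
\[
a:=\max\Big\{\Big\lceil\frac q{j+1}\Big\rceil,\ p+q-jr\Big\},\qquad b:=p+q-a.
\]

We first check that $(p,q)\rightsquigarrow(a,b)$, by Lemma \ref{lem:one slope} with $j+1$ in place of $j$. By definition $q\le(j+1)a$, and $a>p$ because $q>jr$. The inequality $(j+1)p\le b$ is equivalent to $a\le q-jp$. It holds because $q/(j+1)\le q-jp$ and $p+q-jr\le q-jp$, both by \eqref{eq:remaining}.

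Next we check that $(a,b)\rightsquigarrow(r,s)$, by Lemma \ref{lem:one slope} with $j$ itself. By definition $b\le jr$ and $a+b\le r+s$. It remains to prove that $ja\le s$, which also gives $a<r$. For the second term of the maximum,
\[
j(p+q-jr)\le j\big(s-(j-1)r\big)=s-(j-1)(jr-s)\le s.
\]
For the first term, let $n=r-p\ge1$. From $jr<q\le s+n<(j+1)p+n$ we get $(j-1)n<p$. Since $(j-2)(n-1)\ge0$, this implies $p\ge n+j-1$. As $\lfloor s/j\rfloor\ge p$, we conclude that
\[
(j+1)\lfloor s/j\rfloor\ge s-(j-1)+p\ge s+n\ge q.
\]
Hence $\lceil q/(j+1)\rceil\le\lfloor s/j\rfloor$, as required.
\end{proof}

\begin{example}
The pairs $(4,13)$ and $(6,11)$ satisfy \eqref{eq:remaining} with $j=2$. The proof passes through $(5,12)$, by a tilt with $j=3$ followed by a tilt with $j=2$.
\end{example}

\subsection{Proof of the Characterization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) follows from Theorems \ref{thm:KM} and \ref{thm:BCG}.

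Assume (2). Taking $k=1$ gives $p\le r$. Suppose that $q>s$, and let $M=\min\{q,(j+1)p\}$, so that $jp\le s<M$. The elements of $\langle p,q\rangle$ below $M$ are exactly $0,p,\dots,jp$, hence $\Gamma_{p,q}(j+1)=M$. If we had $jr<M$, then $0,r,\dots,jr$ and $s$ would be $j+2$ distinct elements of $\langle r,s\rangle$ below $M$. This would give $\Gamma_{r,s}(j+1)<M$, contrary to (2). So $M\le jr$, and (3) holds.

Assume (3). By Proposition \ref{prop:chain}, Lemma \ref{lem:inclusion} and Theorem \ref{thm:tilt}, we have $\beta(\tau_{p,q})\preceq\beta(\tau_{r,s})$. By Proposition \ref{prop:torus} and Theorem \ref{thm:KM}, this says that
\[
d_G\big(T(p,q),T(r,s)\big)\le u(T(r,s))-u(T(p,q)).
\]
The opposite inequality is the triangle inequality, so (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twice}]
We have $j\ge1$, so $(j+1)p\le2jp\le jr$, and condition (3) holds.
\end{proof}

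\subsection{Densities}

We measure a set of ordered pairs $(T(p,q),T(r,s))$ by its proportion among the pairs with $q,s\le H$, as $H\to\infty$.

\begin{proposition}\label{prop:density}
The pairs with $T(p,q)\le_GT(r,s)$ have lower density at least $7/18$. Moreover, outside a set of density $1/24$, every pair satisfies one of the following:
\begin{enumerate}
\item $p+q\le r+s$, in which case Theorem \ref{thm:main} decides adjacency;
\item $p>r$ or $u(T(p,q))>u(T(r,s))$, in which case adjacency fails.
\end{enumerate}
\end{proposition}

\begin{proof}
Adjacency fails for $p>r$ by Theorem \ref{thm:BCG} with $k=1$. Coprime pairs are equidistributed in the plane. We may therefore compute densities by taking $p,q,r,s$ independent and uniform in $[0,1]$, conditioned on $p<q$ and $r<s$, and comparing $pq$ with $rs$ in place of the unknotting numbers.

There are six equally likely orderings. In three of them $p>r$. In two of them $p<r$ and $q<s$, and these pairs are adjacent and satisfy (1). The last ordering is $p<r<s<q$, on which we now condition.

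The gaps $p$, $r-p$ and $q-s$ are exchangeable. The middle one is the largest with probability $1/3$, and then Corollary \ref{cor:twice} applies. This gives the lower bound $\frac13+\frac16\cdot\frac13=\frac7{18}$.

Likewise, $q-s\le r-p$ has probability $1/2$, and it implies $pq\le rs$. The ratios $p/r$ and $s/q$ are independent, the first is uniform in $[0,1]$, and the second has mean $3/4$. So $pq\le rs$ has probability $3/4$. The pairs satisfying neither (1) nor (2) thus have density $\frac16\big(\frac34-\frac12\big)=\frac1{24}$.
\end{proof}

\section{Deformations of Cusps}\label{s:cusps}

To prove Theorem \ref{thm:cusps} we realize enlargements and tilts by polynomial curves, and then apply Proposition \ref{prop:chain} a second time.

\subsection{Polynomial Curves}

Let $\PP_{c,d}$ be the affine space of pairs $f=(x(t),y(t))$ of monic complex polynomials of degrees $c$ and $d$. Let $J_{a,b}$ be the vector space of pairs of polynomials of degrees less than $a$ and $b$, and put
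\[
\jet_{a,b}(x,y)=(x\bmod t^a,\ y\bmod t^b)\in J_{a,b}.
\]

\begin{definition}\label{def:deforms}
We say that $(c,d)$ \newword{deforms to} $(a,b)$ if there are $f\in\PP_{c,d}$ and a polynomial automorphism $\phi$ of $\C^2$ fixing the origin such that:
\begin{enumerate}
\item $f(t)=(0,0)$ only for $t=0$;
\item the two components of $\phi\circ f$ vanish at $t=0$ to orders exactly $a$ and $b$;
\item the map $\PP_{c,d}\to J_{a,b}$ given by $h\mapsto\jet_{a,b}(\phi\circ h)$ is a submersion at $f$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:enlargement}
If $(c,d)$ is an enlargement of $(a,b)$, then $(c,d)$ deforms to $(a,b)$. Take $\phi$ to be the identity and $f=\big(t^a(t-1)^{c-a},\,t^b(t+1)^{d-b}\big)$.
\end{example}

\begin{lemma}\label{lem:transitive}
If $(c,d)$ deforms to $(a',b')$ and $(a',b')$ deforms to $(a,b)$, then $(c,d)$ deforms to $(a,b)$.
\end{lemma}

\begin{proof}
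Let $(f_2,\phi_2)$ and $(f_1,\phi_1)$ be the given data, with $f_2\in\PP_{c,d}$ and $f_1\in\PP_{a',b'}$. After composing $\phi_2$ with a diagonal linear map, we may assume that the lowest terms of $\phi_2\circ f_2$ are $t^{a'}$ and $t^{b'}$. By (3), there is a holomorphic map $S$ from a neighborhood of $0\in J_{a',b'}$ to $\PP_{c,d}$ with $S(0)=f_2$ and
\[
\phi_2\circ S(v)=v+\big(t^{a'}U_v(t),\ t^{b'}V_v(t)\big).
\]
Here $U_v$ and $V_v$ are polynomials of bounded degree which depend holomorphically on $v$, and $U_0(0)=V_0(0)=1$.

For $h=(t^{a'}+\xi,\,t^{b'}+\eta)\in\PP_{a',b'}$ near $f_1$ and small $\epsilon\ne0$, put
\[
v(\epsilon,h)=\big(\epsilon^{a'}\xi(t/\epsilon),\ \epsilon^{b'}\eta(t/\epsilon)\big),\qquad D_\epsilon(X,Y)=(\epsilon^{-a'}X,\epsilon^{-b'}Y).
\]
Then $v=v(\epsilon,h)$ is polynomial in $\epsilon$ and vanishes at $\epsilon=0$. The rescaled curve
\[
E_{\epsilon,h}(t):=\big(D_\epsilon\circ\phi_2\circ S(v)\big)(\epsilon t)=\big(\xi(t)+t^{a'}U_v(\epsilon t),\ \eta(t)+t^{b'}V_v(\epsilon t)\big)
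\]
therefore extends holomorphically to $\epsilon=0$, where it equals $h$.

Consider the map $h\mapsto\jet_{a,b}(\phi_1\circ E_{\epsilon,h})$. For $\epsilon=0$ it vanishes at $f_1$ and is a submersion there. By the implicit function theorem, for small $\epsilon$ it vanishes and is a submersion at a point $h(\epsilon)$, with $h(\epsilon)\to f_1$. Write $E=E_{\epsilon,h(\epsilon)}$, and set
\[
f=S\big(v(\epsilon,h(\epsilon))\big),\qquad\phi=\phi_1\circ D_\epsilon\circ\phi_2.
\]
Then $(\phi\circ f)(\epsilon t)=(\phi_1\circ E)(t)$, which converges to $\phi_1\circ f_1$. So (2) holds for small $\epsilon\neq0$. Condition (3) holds as well, because the submersion just found factors through the map in (3), up to rescaling $t$.

It remains to check (1). As $\epsilon\to0$ we have $f\to f_2$ in $\PP_{c,d}$, so all zeros of $f$ tend to $0$. By Rouch\'e's theorem, the first component of $\phi_2\circ f$ has exactly $a'$ zeros in a fixed small disk about $0$. The first component of $E$ converges to that of $f_1$, which has $a'$ zeros. Hence these $a'$ zeros all have the form $\epsilon t$ with $t$ bounded. So every zero of $f$ is $\epsilon t$, where $t$ is a bounded zero of $E$, and by (1) for $f_1$ such $t$ tend to $0$. Finally, the first component of $\phi_1\circ E$ has exactly $a$ zeros in a fixed small disk about $0$, and by (2) they all lie at $t=0$. This proves (1) for small $\epsilon\ne0$.
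\end{proof}

\subsection{Tilts from Branched Covers}

Let $(c,d)$ be a tilt of $(a,b)$, and keep the notation \eqref{eq:nBB}. Note that $d-ja=B-n$. We use the Riemann existence theorem to produce an extremal polynomial identity, a method which goes back to Stothers \cite{Sto} and Zannier \cite{Zan}.

\begin{lemma}\label{lem:Belyi}
There are coprime monic polynomials $P$ and $Q$, of degrees $n$ and $B-n$, and a constant $\gamma\ne0$, such that $P(0)Q(0)\ne0$ and $Q-\gamma P^j$ vanishes to order exactly $B$ at $t=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:B range}, choose integers $1\le i_\nu\le j$ for $\nu\in\Z/n$, with sum $B$. We define two permutations of the set $\Z/n\times\{1,\dots,j\}$. Let $\pi$ add $1$ to the second coordinate, modulo $j$. Let $\rho$ be the $B$-cycle given by
\[
\rho(\nu,\ell)=(\nu,\ell+1)\ \text{ for }\ell<i_\nu,\qquad\rho(\nu,i_\nu)=(\nu+1,1),
\]
fixing all other points. Together $\pi$ and $\rho$ act transitively.

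The permutation $\rho^{-1}\circ\pi$ fixes the $B-n$ points $(\nu,\ell)$ with $\ell<i_\nu$. It sends $(\nu,\ell)$ to $(\nu,\ell+1)$ for $i_\nu\le\ell<j$, and it sends $(\nu,j)$ to $(\nu-1,i_{\nu-1})$. So it permutes the remaining $B'$ points in a single cycle.

By the Riemann existence theorem, there is a connected cover $\psi\colon\Sigma\to\mathbb{P}^1$ of degree $jn$, unbranched outside $\{\infty,1,0\}$, whose ramification types over these points are
\[
(j^n),\qquad(B,1^{jn-B}),\qquad(B',1^{B-n}).
\]
The total ramification is $(jn-n)+(B-1)+(B'-1)=2jn-2$, so $\Sigma$ has genus zero. Choose a coordinate $t$ on $\Sigma$ so that $t=0$ is a point of index $B$ over $1$, and $t=\infty$ is a point of index $B'$ over $0$. Then $\psi=Q/(\gamma P^j)$, with $P$, $Q$ and $\gamma$ as required.
\end{proof}

\begin{proposition}\label{prop:tilt deforms}
If $(c,d)$ is a tilt of $(a,b)$, then $(c,d)$ deforms to $(a,b)$.
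\end{proposition}

\begin{proof}
With $P,Q,\gamma$ as in Lemma \ref{lem:Belyi}, let
\[
f=(t^aP,\ t^{ja}Q)\in\PP_{c,d},\qquad\phi(X,Y)=(X,\ Y-\gamma X^j).
\]
Condition (1) of Definition \ref{def:deforms} holds because $P$ and $Q$ are coprime. Condition (2) holds because $ja+B=b$.

The spaces $\PP_{c,d}$ and $J_{a,b}$ have the same dimension $c+d=a+b$, so for (3) it suffices to show that the differential is injective. A vector in its kernel is a pair $(\xi,\eta)$ with $\deg\xi<c$, $\deg\eta<d$, and
\[
\xi\equiv0\pmod{t^a},\qquad\eta\equiv j\gamma\,(t^aP)^{j-1}\xi\pmod{t^b}.
\]
Thus $\xi=t^aP_1$ and $\eta=t^{ja}Q_1$, where $\deg P_1<n$, $\deg Q_1<B-n$, and $Q_1\equiv j\gamma P^{j-1}P_1$ modulo $t^B$. Multiplying by $P$ and using $\gamma P^j\equiv Q$, we find that $t^B$ divides $PQ_1-jQP_1$. This polynomial has degree less than $B$, so it is zero. Since $P$ and $Q$ are coprime, $P$ divides $P_1$. Hence $P_1=0$, and then $Q_1=0$.
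\end{proof}

\subsection{Comparison of the Adjacencies}

\begin{proof}[Proof of Theorem \ref{thm:cusps}]
Assume condition (3) of Theorem \ref{thm:main}. By Proposition \ref{prop:chain}, Example \ref{ex:enlargement}, Proposition \ref{prop:tilt deforms} and Lemma \ref{lem:transitive}, the pair $(r,s)$ deforms to $(p,q)$. Let $f=(x,y)\in\PP_{r,s}$ be as in Definition \ref{def:deforms}. The image of $f$ has a single branch at the origin. In suitable coordinates this branch is parametrized by functions of the coprime orders $p$ and $q$, so its link is $T(p,q)$.

Now set
\[
f_\epsilon(t)=(x_\epsilon(t),y_\epsilon(t))=\big(\epsilon^rx(t/\epsilon),\ \epsilon^sy(t/\epsilon)\big).
\]
This is polynomial in $\epsilon$, and $f_0=(t^r,t^s)$. Each $f_\epsilon$ is birational onto its image because $r$ and $s$ are coprime. Hence the resultant $\mathrm{Res}_t(X-x_\epsilon,Y-y_\epsilon)$ is a reduced equation for that image, and it defines a deformation of $Y^r=X^s$. The fibers are rational curves, so the deformation is $\delta$-constant. For $\epsilon\ne0$ the fiber is the image of $f$ transformed by an invertible diagonal linear map, so its link at the origin is $T(p,q)$. This proves (4), and (4) clearly implies (5).

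Finally, assume (5). Remove from a nearby fiber a small ball around the singular point with link $T(p,q)$, and smooth the other singular points. Inside the Milnor ball this leaves a cobordism between $T(p,q)$ and $T(r,s)$ (compare \cite[\S2]{Fe16}). It is the complement of one Milnor fiber in the other, so its genus is $g(T(r,s))-g(T(p,q))$. Theorem \ref{thm:BCG} now gives condition (2) of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{CGHM}

\bibitem[AE]{AE} A.~Alishahi and E.~Eftekhary, \emph{Knot Floer homology and the unknotting number}, Geom. Topol. \textbf{24} (2020), 2435--2469.

\bibitem[Baa]{Baader} S.~Baader, \emph{Unknotting sequences for torus knots}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 111--116.

\bibitem[BLSS]{BLSS} T.~H.~Bell, D.~C.~Luo, L.~Seaton, and S.~P.~Serra, \emph{Gordian adjacency for positive braid knots}, arXiv:1910.02933.

\bibitem[BM]{BM} F.~Bergeron and M.~Mazin, \emph{Combinatorics of triangular partitions}, Enumer. Comb. Appl. \textbf{3} (2023).

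\bibitem[BCG]{BCG} J.~Bodn\'ar, D.~Celoria, and M.~Golla, \emph{A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1509.08821.

\bibitem[BL]{BL} M.~Borodzik and C.~Livingston, \emph{Semigroups, $d$-invariants and deformations of cuspidal singular points of plane curves}, J. Lond. Math. Soc. (2) \textbf{93} (2016); arXiv:1305.2868.

\bibitem[CGHM]{CGHM} C.~Caprau, N.~Gonz\'alez, M.~Hogancamp, and M.~Mazin, \emph{Khovanov--Rozansky homology of Coxeter knots and Schr\"oder polynomials for paths under any line}, arXiv:2407.18123.

\bibitem[DM]{DM} A.~Dvoretzky and Th.~Motzkin, \emph{A problem of arrangements}, Duke Math. J. \textbf{14} (1947), 305--313.

\bibitem[Fe14]{Fe14} P.~Feller, \emph{Gordian adjacency for torus knots}, Algebr. Geom. Topol. \textbf{14} (2014), 769--793.

\bibitem[Fe16]{Fe16} P.~Feller, \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom. \textbf{24} (2016); arXiv:1501.00483.

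\bibitem[GL]{GL} P.~Galashin and T.~Lam, \emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem[GN]{GN} E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. IMRN (2015), no.~23.

\bibitem[HW]{HW} J.~Hom and Z.~Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. \textbf{14} (2016), 305--323.

\bibitem[KM]{KM} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology \textbf{32} (1993), 773--826.

\bibitem[SP]{SP} V.~Siwach and M.~Prabhakar, \emph{An unknotting sequence for torus knots}, arXiv:1312.7679.

\bibitem[Sto]{Sto} W.~W.~Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford (2) \textbf{32} (1981), 349--370.

\bibitem[Zan]{Zan} U.~Zannier, \emph{On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem}, Acta Arith. \textbf{71} (1995), 107--137.

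\end{thebibliography}

\end{document}
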